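\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\renewcommand{\L}{\mathrm L}
\renewcommand{\H}{\mathrm H}
\newcommand{\iS}[1]{\int_{\S^2}{#1}\,d\sigma}
\newcommand{\iSy}[1]{\int_{\S^2}{#1}\,d\sigma(y)}
\newcommand{\iSS}[1]{\iint{#1}\,d\sigma(x)\,d\sigma(y)}
\newcommand{\izp}[1]{\int_{-1}^1{#1}\,dz}

\title{\bf The Moser-Trudinger-Onofri inequality\\ under moment constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Onofri inequality on the two-dimensional sphere can be improved if the moments of $e^v$ vanish up to order $m$. We prove that one gains a factor $D_m/2$, where $D_m=\lfloor(m+2)^2/4\rfloor$, without any additive constant. This is optimal up to a factor less than $4$ for every $m$, whereas the gain known so far was linear in $m$. The proof combines the heat flow with a weighted version of H\'elein's calibration, and expresses the deficit as an integral of squares.

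We also show that the full factor $D_m$ is reached with an explicit additive constant, which is less than $7/5$ for all $m$, and that $D_m$ is the exact threshold for the constrained logarithmic Hardy-Littlewood-Sobolev inequality. If the constraints hold for all level sets of $v$, the factor $D_m$ is reached with no additive constant. In these two forms of the Onofri inequality, the factor is optimal for $m=1$, $2$, $3$ and $5$.
\end{abstract}

\noindent{\bf 2020 MR Subject Classification:} 26D10; 46E35; 58J35; 05B30.

\section{Introduction}\label{Sec:Intro}

Let $d\sigma$ be the uniform probability measure on the unit sphere $\S^2\subset\R^3$. For $\lambda>0$ and $v\in\H^1(\S^2)$, we set
\[
\mathcal G_\lambda[v]:=\frac14\iS{|\nabla v|^2}+\lambda\left[\iS v-\log\left(\iS{e^v}\right)\right].
\]
The \emph{Onofri inequality} is the statement that $\mathcal G_1\ge0$. For $\lambda\in(0,1]$, J.~Dolbeault, M.J.~Esteban and G.~Jankowiak proved in \cite[Section~7.3]{DEJ} that $\mathcal G_\lambda[v]$ dominates the integral of a nonnegative remainder along a nonlinear flow. Our aim is a result of this type for large values of $\lambda$. Constraints are then needed, because $\mathcal G_\lambda$ is unbounded from below if $\lambda>1$.

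Given an integer $m\ge1$, we say that a function $f\in\L^1(\S^2)$ is \emph{$m$-balanced} if
\[
\iS{f\,Y}=0\quad\mbox{for all spherical harmonics $Y$ of degree $1,\dots,m$}\,,
\]
and we define
\[
D_m:=\left\lfloor\frac{(m+2)^2}4\right\rfloor,\quad\mbox{so that}\quad D_1,D_2,D_3,\ldots=2,\,4,\,6,\,9,\,12,\,16,\ldots
\]
We shall establish the three inequalities below.
\begin{description}
\item[$\triangleright$] If $e^v$ is $m$-balanced, then
\begin{equation}\label{Ineq:Main}
\frac1{2\,D_m}\iS{|\nabla v|^2}\ge\log\left(\iS{e^v}\right)-\iS v\,.
\end{equation}
Equivalently, $\mathcal G_\lambda[v]\ge0$ for all $\lambda\le D_m/2$. This is our main result. It comes with an exact integral remainder term: see Theorem~\ref{Thm:Main}.
\item[$\triangleright$] If $e^v$ is $m$-balanced, then, with an explicit constant $C_m<7/5$,
\begin{equation}\label{Ineq:Endpoint}
\frac1{4\,D_m}\iS{|\nabla v|^2}+C_m\ge\log\left(\iS{e^v}\right)-\iS v\,.
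\end{equation}
See Theorem~\ref{Thm:Endpoint}.
\item[$\triangleright$] If $\Theta(v)$ is $m$-balanced for every bounded Borel function $\Theta$, then
\begin{equation}\label{Ineq:Levels}
\frac1{4\,D_m}\iS{|\nabla v|^2}\ge\log\left(\iS{e^v}\right)-\iS v\,.
\end{equation}
See Theorem~\ref{Thm:Levels}.
\end{description}
We denote by $\Lambda_m$ the largest $\lambda$ such that $\mathcal G_\lambda[v]\ge0$ whenever $e^v$ is $m$-balanced. Inequality~\eqref{Ineq:Main} and a linearization give
\begin{equation}\label{Ineq:Lambda}
\tfrac12\,D_m\le\Lambda_m<2\,D_m\quad\forall\,m\ge1\,.
\end{equation}

\section{A review of the literature}\label{Sec:Review}

The unconstrained inequality originates in \cite{Trudinger,Moser} and its sharp form is due to E.~Onofri, \cite{Onofri}. Its dual is the logarithmic Hardy-Littlewood-Sobolev inequality of \cite{CL,Beckner}. T.~Aubin discovered in \cite{Aubin} that first order constraints make $\mathcal G_\lambda$ bounded from below for $\lambda<2$. S.-Y.A.~Chang and P.~Yang proved in \cite{CY} that $\Lambda_1>1$, and their conjecture that $\Lambda_1=2$ was settled by C.~Gui and A.~Moradifam in \cite{GM}. We refer to \cite{Carlen} for consequences on stability and to \cite{GLWY} for higher dimensions.

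Constraints of higher order were introduced by S.-Y.A.~Chang and F.~Hang in \cite{CH}. Let $N_m$ be the least number of nodes of a cubature formula on $\S^2$ which has positive weights and is exact in degree $m$. They proved that $\mathcal G_\lambda$ is bounded from below under the constraints if $\lambda<N_m$, and that it is not if $\lambda>N_m$. Y.~Zhou and W.~Zou have recently obtained the endpoint $\lambda=N_m$ in \cite[Theorem~1.4]{ZZ}. The linear programming bound of \cite{DGS} gives $N_m\ge D_m$. Equality holds for $m=1$, $2$, $3$ and $5$, the nodes being an antipodal pair and the vertices of the regular tetrahedron, octahedron and icosahedron, with equal weights. In \cite{CH,ZZ}, the additive constants are not explicit. Chang and Hang asked for their optimal values when $m\ge2$ and showed by perturbation that $\Lambda_2>2$.

Their model is the circle, where vanishing moments up to order $m$ improve the Lebedev-Milin inequality by the factor $m+1$, with no additive constant: see \cite{OPS,Widom}. The same factor has been obtained by T.~Li and J.~Sun in \cite{LS} on the CR sphere, under holomorphic moment constraints. On $\S^2$, the counterpart of the argument of \cite{Widom} relies on an inequality of R.~Berman, \cite[Corollary~3]{Berman}, which solves a conjecture of H.~Fang, \cite{Fang} (also see \cite{CG} if $m=1$). If $T_m(e^v)$ is the Toeplitz matrix of $e^v$ on the holomorphic sections of $\mathcal O(m)$, it reads
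\[
\log\det T_m(e^v)-(m+1)\iS v\le\frac{m+1}{2\,(m+2)}\iS{|\nabla v|^2}\,.
\]
The matrix is scalar if $e^v$ is $m$-balanced, whence $\Lambda_m\ge(m+2)/2$. To our knowledge, $\max\{2,(m+2)/2\}$ is the best explicit lower bound for $\Lambda_m$ in the literature. It is linear in $m$, while the upper bound $N_m$ is quadratic.

The dual inequality has been studied by M.~Ghosh, D.~Karmakar, R.~Sinha and K.~Verma in \cite{GKSV}. They obtain the sharp result for $m=1$, for which they also credit Andreasson, Berman and Svensson. For a general $m$, they prove in \cite[Theorem~1.3]{GKSV} that the dual functional is bounded from below if $\lambda<(\lfloor m/2\rfloor+1)^2$.

\medskip We shall borrow the following tools.
\begin{enumerate}
\item[(T1)] The expansion of a square which relates Onofri's inequality to its dual, from \cite{DJ} and \cite[Section~5]{DEJ}.
\item[(T2)] The integration of a rigidity identity along a flow, as in \cite[Section~7]{DEJ}. For the dual inequality, flows go back to \cite{CCL}.
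\item[(T3)] The extremal polynomials of P.~Delsarte, J.-M.~Goethals and J.J.~Seidel, \cite{DGS}. They are used in \cite{ZZ}, for $m\le3$, to bound the mass that can concentrate at a point. The Fej\'er kernel plays this role in \cite{LS}.
\item[(T4)] The two-point calibration with which F.~H\'elein proved the isoperimetric inequality in the plane and on the sphere, \cite{Helein}.
\item[(T5)] The pointwise estimate of a pair interaction by a sum of one-point terms, as in the proofs of the Lieb-Oxford inequality, \cite{LO,LLS}.
\end{enumerate}
The new observation is that (T3) and (T4) can be multiplied: all error terms are polynomials of degree at most $m$, and the constraints eliminate them. After some preliminaries, we proceed as follows.
\begin{enumerate}
\item Section~\ref{Sec:Flow} contains the proof of \eqref{Ineq:Main}, its remainder term and a \emph{rigidity result}. The bound $\Lambda_m\ge D_m/2$ improves on $(m+2)/2$ for every $m\ge3$ and shows that $\Lambda_m$ grows quadratically. For $m\le2$, Inequality~\eqref{Ineq:Main} follows from \cite{GM}, and only the proof and the remainder are new.
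\item In Section~\ref{Sec:Endpoint}, we find the \emph{optimal range} $\lambda\le D_m$ for the dual inequality, for every $m$. This adds the endpoint to the range of \cite[Theorem~1.3]{GKSV} if $m$ is even, and a whole interval if $m$ is odd. We deduce \eqref{Ineq:Endpoint}, which for $m=2$, $3$ and $5$ is the sharp inequality of \cite{ZZ} with an explicit additive constant.
\item In Section~\ref{Sec:Symmetrization}, we prove \eqref{Ineq:Levels} by means of an improved \emph{symmetrization} inequality.
\end{enumerate}
We do not determine the exact value of $\Lambda_m$, which remains open for all $m\ge2$.

\section{Preliminaries}\label{Sec:Preliminaries}

For $x$, $y\in\S^2$, we shall always write
\[
z=x\cdot y\,,\quad s=\frac{1-z}2=\frac{|x-y|^2}4\,.
\]
If $x$ is fixed and $y$ has law $\sigma$, then $s$ is uniformly distributed on $[0,1]$. Double integrals are taken on $\S^2\times\S^2$. We denote by $\Delta$ the Laplace-Beltrami operator, by $\Pi_\ell$ the projection on the spherical harmonics of degree $\ell$, by $\mu_\ell=\ell\,(\ell+1)$ the corresponding eigenvalue of $-\Delta$, and by $P_\ell$ the Legendre polynomial, with $P_\ell(1)=1$. According to the Funk-Hecke formula, an integrable kernel $K(z)$ acts on the range of $\Pi_\ell$ as the multiplication by $\frac12\izp{K\,P_\ell}$. The kernel of $(-\Delta)^{-1}$, normalized to have mean zero, is
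\[
g(z):=-\log s-1\,,\quad\mbox{and}\quad g'(z)=\frac1{1-z}\,.
\]

\subsection{Linearization}\label{Sec:Linearization}

Let $Y$ be a spherical harmonic of degree $m+1$ with $\iS{Y^2}=1$. The function $1+\varepsilon\,Y$ is $m$-balanced and
\[
\mathcal G_\lambda[\log(1+\varepsilon\,Y)]=\tfrac14\,\varepsilon^2\,(\mu_{m+1}-2\,\lambda)+o(\varepsilon^2)\quad\mbox{as}\quad\varepsilon\to0\,.
\]
Hence $\Lambda_m\le\frac12\,(m+1)\,(m+2)<2\,D_m$, which is the upper bound in \eqref{Ineq:Lambda}.

\subsection{Duality}\label{Sec:Duality}

Let $\mathcal A_m$ be the set of the $m$-balanced probability densities $f$ such that $f\log f\in\L^1(\S^2)$. On this set we consider
\[
\mathcal F_\lambda[f]:=\iS{f\,\log f}-\lambda\,\mathcal W[f]\,,\quad\mathcal W[f]:=\sum_{\ell\ge1}\frac1{\mu_\ell}\iS{|\Pi_\ell f|^2}\,.
\]
If $f\in\L^2(\S^2)$, then
\[
\mathcal W[f]=\iS{(f-1)\,(-\Delta)^{-1}(f-1)}=\iSS{g(z)\,f(x)\,f(y)}\,.
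\]
For $f\in\mathcal A_m$ and $t>0$, the function $e^{t\Delta}f$ is smooth, positive, and belongs to $\mathcal A_m$. Its entropy is at most that of $f$ by Jensen's inequality, and $\mathcal W[e^{t\Delta}f]$ increases to $\mathcal W[f]$ as $t\to0_+$. Lower bounds for $\mathcal F_\lambda$ on $\mathcal A_m$ therefore need only be proved for smooth positive functions.

Now take $v\in\H^1(\S^2)$ and $\rho:=e^v/\iS{e^v}$. We have $\rho\in\L^2(\S^2)$ by \cite{Trudinger}. With $\phi:=(-\Delta)^{-1}(\rho-1)$, we find that
\[
\frac14\iS{|\nabla v-2\,\lambda\,\nabla\phi|^2}=\frac14\iS{|\nabla v|^2}-\lambda\iS{v\,(\rho-1)}+\lambda^2\,\mathcal W[\rho]\,.
\]
Since $\iS{v\,\rho}=\iS{\rho\,\log\rho}+\log\left(\iS{e^v}\right)$, this can be written as
\begin{equation}\label{Id:Duality}
\mathcal G_\lambda[v]=\lambda\,\mathcal F_\lambda[\rho]+\frac14\iS{\left|\nabla v-2\,\lambda\,\nabla(-\Delta)^{-1}(\rho-1)\right|^2}\,.
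\end{equation}
The case $\lambda=1$ is (T1).

\subsection{A polynomial weight}\label{Sec:Weight}

Let us write $m=2\,k+\beta$ with $\beta\in\{0,1\}$, so that $D_m=(k+1)\,(k+\beta+1)$. For $\alpha>0$, the Rodrigues formula
\[
Q_\alpha(s):=\frac{\Gamma(\alpha+1)}{\Gamma(\alpha+k+1)}\,s^{-\alpha}\,(1-s)^{-\beta}\,\frac{d^k}{ds^k}\left[s^{k+\alpha}\,(1-s)^{k+\beta}\right]
\]
defines a Jacobi polynomial of degree $k$. It satisfies $Q_\alpha(0)=1$ and is orthogonal on $[0,1]$ to all polynomials of lower degree for the weight $s^\alpha\,(1-s)^\beta$: see \cite[Chapter~IV]{Szego}. The polynomial of (T3) is
\[
w(z):=D_m\,(1-s)^\beta\,Q_1(s)^2\,.
\]
For $m=1$, $2$, $3$, it is respectively $1+z$, $\frac14\,(1+3\,z)^2$ and $3\,z^2\,(1+z)$. We set $\mathsf H_n:=\sum_{j=1}^n1/j$.

\begin{Lem}\label{Lem:Weight} The polynomial $w$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $w=\sum_{j=0}^mc_j\,P_j$ with $c_j\ge0$, and $0\le w\le w(1)=\sum_{j=0}^mc_j=D_m$ on $[-1,1]$.
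\item[\rm(ii)] If $f$ is $m$-balanced, then $\iSy{w(x\cdot y)\,f(y)}=\iS f$ for all $x\in\S^2$.
\item[\rm(iii)] $\frac12\izp{w\,g}=\mathsf H_{k+1}+\mathsf H_{k+\beta+1}-2$.
\end{enumerate}
\end{Lem}
\begin{proof} By its orthogonality property, $Q_1(s)$ is a positive multiple of $\sum_{j\le k}(2\,j+1)\,P_j(z)$ if $\beta=0$. If $\beta=1$, it is a positive multiple of $P_{k+1}'(z)$, which is the same sum restricted to $j\equiv k$ modulo $2$. Moreover $1-s=\frac12\,(P_0+P_1)$. Since products of Legendre polynomials have nonnegative Legendre coefficients and $|P_j|\le1$, we obtain (i).

Next we use that $Q_\alpha-1$ is divisible by $s$, and integrate by parts $k$ times:
\begin{align*}
Z(\alpha):=\int_0^1Q_\alpha^2\,s^{\alpha-1}\,(1-s)^\beta\,ds&=\int_0^1Q_\alpha\,s^{\alpha-1}\,(1-s)^\beta\,ds\\
&=\frac{k!\,\Gamma(\alpha+1)}{\Gamma(\alpha+k+1)}\int_0^1s^{\alpha-1}\,(1-s)^{k+\beta}\,ds\\
&=\frac{k!\,(k+\beta)!\,\Gamma(\alpha)\,\Gamma(\alpha+1)}{\Gamma(\alpha+k+1)\,\Gamma(\alpha+k+\beta+1)}\,.
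\end{align*}
In particular $Z(1)=1/D_m$. Thus $y\mapsto w(x\cdot y)$ is a polynomial of degree $m$ with mean $1$, which proves (ii).

Finally we differentiate $Z$ at $\alpha=1$. The term involving $\partial_\alpha Q_\alpha$ vanishes by orthogonality, because this polynomial has degree at most $k$ and is divisible by $s$. Hence
\[
\frac12\izp{w\,\log s}=\frac{Z'(1)}{Z(1)}=1-\mathsf H_{k+1}-\mathsf H_{k+\beta+1}\,,
\]
and (iii) follows.\end{proof}

\section{An improved inequality based on a calibration and the heat flow}\label{Sec:Flow}

\subsection{A two-point identity}\label{Sec:Calibration}

For $x\neq y$ in $\S^2$, let
\[
R_{xy}\,a:=a-2\,\frac{a\cdot(x-y)}{|x-y|^2}\,(x-y)\quad\forall\,a\in\R^3
\]
be the reflection which exchanges $x$ and $y$. It is symmetric and orthogonal, and it exchanges the tangent planes at $x$ and $y$. H\'elein's calibration amounts to pairing by $R_{xy}$ the normals at two points of a curve. We pair gradients instead, and insert the weight $w$.

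\begin{Lem}\label{Lem:Calibration} If $h\in\H^1(\S^2)$ is $m$-balanced and $\iS h=0$, then
\begin{equation}\label{Id:Calibration}
\iSS{w(x\cdot y)\,\nabla h(x)\cdot R_{xy}\nabla h(y)}=D_m\iS{h^2}\,.
\end{equation}
\end{Lem}
\begin{proof} Both sides are continuous on $\H^1(\S^2)$. By truncating the expansion of $h$ in spherical harmonics, we may assume that $h$ is smooth.

Fix $x\in\S^2$ and a vector $a$ orthogonal to $x$. We regard $z=x\cdot y$ and $\xi:=a\cdot y$ as functions of $y\in\S^2$. Then $\nabla z=x-z\,y$, $\nabla\xi=a-\xi\,y$, and
\[
\Delta z=-\,2\,z\,,\quad\Delta\xi=-\,2\,\xi\,,\quad|\nabla z|^2=1-z^2\,,\quad\nabla\xi\cdot\nabla z=-\,\xi\,z\,.
\]
The tangent vector field $X(y):=R_{xy}\,a$ is given by
\[
X=a+\frac\xi{1-z}\,(x-y)=\nabla\xi+\frac\xi{1-z}\,\nabla z\,.
\]
For $y\neq x$, we deduce that $X\cdot\nabla z=-\,\xi\,z+\xi\,(1+z)=\xi$ and
\[
\nabla\cdot X=-\,2\,\xi-\frac{3\,\xi\,z}{1-z}+\frac{\xi\,(1+z)}{1-z}=-\,\frac\xi{1-z}\,.
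\]
Since $w(1)=D_m$, we get
\[
-\,\nabla\cdot\big(w(z)\,X\big)=D_m\,\frac\xi{1-z}+\xi\,q(z)\,,\quad q(z):=\frac{w(z)-w(1)}{1-z}-w'(z)\,.
\]
Here $q$ is a polynomial of degree at most $m-1$. Therefore $\xi\,q(z)$ is a polynomial in $y$ of degree at most $m$, and it is orthogonal to $h$.

We integrate by parts outside a small cap centered at $x$ and let the cap shrink. The boundary term tends to zero because $|X|=|a|$, and $\xi/(1-z)=O(|x-y|^{-1})$ is integrable. Since $\xi/(1-z)=a\cdot\nabla_x\,g(x\cdot y)$, the result is
\[
\iSy{w(z)\,a\cdot R_{xy}\nabla h(y)}=D_m\iSy{\frac\xi{1-z}\,h(y)}=D_m\,a\cdot\nabla(-\Delta)^{-1}h(x)\,.
\]
It remains to choose $a=\nabla h(x)$, integrate with respect to $x$, and use $\iS{\nabla h\cdot\nabla(-\Delta)^{-1}h}=\iS{h^2}$.\end{proof}

\subsection{Fisher information and rigidity}\label{Sec:Rigidity}

For a smooth positive function $f$, let us define
\begin{multline}\label{Def:R}
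\mathcal R_\lambda[f]:=\frac12\iSS{w(x\cdot y)\,\big|\nabla\log f(x)-R_{xy}\nabla\log f(y)\big|^2\,f(x)\,f(y)}\\
+(D_m-2\,\lambda)\iS{(f-1)^2}\,.
\end{multline}

\begin{Prop}\label{Prop:Fisher} If $f\in\mathcal A_m$ is smooth and positive, then for any $\lambda>0$
\[
\iS{\frac{|\nabla f|^2}f}-2\,\lambda\iS{(f-1)^2}=\mathcal R_\lambda[f]\,.
\]
If $\lambda\le D_m/2$, then $\mathcal R_\lambda[f]\ge0$, with equality only if $f=1$.\end{Prop}
\begin{proof} We expand the square in \eqref{Def:R}. As $R_{xy}$ is an isometry, Lemma~\ref{Lem:Weight}~(ii) shows that each of the two diagonal terms contributes $\frac12\iS{|\nabla f|^2/f}$. By Lemma~\ref{Lem:Calibration} applied to $h=f-1$, the cross term contributes $-\,D_m\iS{(f-1)^2}$. This proves the identity.

If $\lambda\le D_m/2$, both terms in \eqref{Def:R} are nonnegative. Assume that the first one vanishes. Since $w$ has finitely many zeros, we have $|\nabla\log f(x)|=|\nabla\log f(y)|$ for almost all $(x,y)$, hence for all $(x,y)$. Taking for $y$ a maximum point of $f$, we see that $f$ is constant.\end{proof}

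A first consequence extends, under the constraints, the rigidity result of \cite[Section~7.1]{DEJ}.

\begin{Cor}\label{Cor:Rigidity} Let $\lambda\in(0,D_m/2]$ and let $p$ be a linear combination of spherical harmonics of degrees $1,\dots,m$. If $v$ is a smooth solution of
\[
-\,\tfrac12\,\Delta v+\lambda=\lambda\,e^v+p\quad\mbox{on}\quad\S^2
\]
and $e^v$ is $m$-balanced, then $v=0$ and $p=0$.\end{Cor}
\begin{proof} An integration of the equation shows that $f=e^v$ has mean $1$. If we multiply the equation by $2\,f$ and integrate, the term involving $p$ disappears and we get $\mathcal R_\lambda[f]=0$.\end{proof}

\subsection{The flow and the remainder term}\label{Sec:Heat}

We now integrate Proposition~\ref{Prop:Fisher} along the heat equation
\begin{equation}\label{Eqn:Heat}
\frac{\partial f}{\partial t}=\Delta f\,,
\end{equation}
which has the advantage of preserving the constraints.

\begin{theorem}\label{Thm:Main} Let $m\ge1$ and $\lambda\in(0,D_m/2]$. Assume that $v\in\H^1(\S^2)$ and that $e^v$ is $m$-balanced. If $f$ solves \eqref{Eqn:Heat} with initial datum $\rho=e^v/\iS{e^v}$, then
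\[
\mathcal G_\lambda[v]=\lambda\int_0^\infty\mathcal R_\lambda[f(t,\cdot)]\,dt+\frac14\iS{\left|\nabla v-2\,\lambda\,\nabla(-\Delta)^{-1}(\rho-1)\right|^2}\,.
\]
Both terms are nonnegative. In particular \eqref{Ineq:Main} holds, with equality if and only if $v$ is constant. Moreover, $\mathcal F_\lambda\ge0$ on $\mathcal A_m$.\end{theorem}
\begin{proof} For $t>0$, the function $f(t,\cdot)$ is smooth, positive and belongs to $\mathcal A_m$. We have
\[
\frac d{dt}\iS{f\,\log f}=-\iS{\frac{|\nabla f|^2}f}\quad\mbox{and}\quad\frac d{dt}\mathcal W[f]=-\,2\iS{(f-1)^2}\,,
\]
so that $\frac d{dt}\mathcal F_\lambda[f]=-\,\mathcal R_\lambda[f]\le0$ by Proposition~\ref{Prop:Fisher}. In $\L^2(\S^2)$, $f(t,\cdot)$ converges to $\rho$ as $t\to0_+$ and to $1$ as $t\to\infty$. The functional $\mathcal F_\lambda$ is continuous for this topology, because $|f\log f|\le1+f^2$. As $\mathcal F_\lambda[1]=0$, we obtain
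\[
\mathcal F_\lambda[\rho]=\int_0^\infty\mathcal R_\lambda[f(t,\cdot)]\,dt\ge0\,,
\]
and the identity follows from \eqref{Id:Duality}. The same computation applies to any $\rho\in\mathcal A_m\cap\L^2(\S^2)$, so that $\mathcal F_\lambda\ge0$ on $\mathcal A_m$ by Section~\ref{Sec:Duality}. Finally, if $\mathcal G_\lambda[v]=0$, then $f(t,\cdot)=1$ for some $t>0$ by Proposition~\ref{Prop:Fisher}, and $\rho=1$ because $e^{t\Delta}$ is injective.\end{proof}

Together with Section~\ref{Sec:Linearization}, this proves \eqref{Ineq:Lambda}. Since $\Pi_\ell\,\rho=0$ for $1\le\ell\le m$, the second term of the identity is at least $\frac14\sum_{\ell\le m}\iS{|\nabla\Pi_\ell\,v|^2}$. As on the CR sphere (see \cite{LS}), the low modes can therefore be removed from the left-hand side of \eqref{Ineq:Main}:
\[
\frac1{2\,D_m}\sum_{\ell>m}\iS{|\nabla\Pi_\ell\,v|^2}\ge\log\left(\iS{e^v}\right)-\iS v\,.
\]

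Onofri's inequality has not been used so far, and it is contained in the case $m=1$, $\lambda=1$ of Theorem~\ref{Thm:Main}. Indeed, by \cite{Onofri}, the conformal group leaves $\mathcal G_1$ invariant and can be used to make any $e^v$ $1$-balanced.

\section{The optimal range for the logarithmic Hardy-Littlewood-Sobolev inequality}\label{Sec:Endpoint}

By Lemma~\ref{Lem:Weight}~(ii), if $f\in\mathcal A_m$, then $w(x\cdot y)\,f(x)\,f(y)$ is a probability density on $\S^2\times\S^2$ whose two marginals are equal to $f$. We shall estimate its logarithmic energy
\[
\mathcal E[f]:=\iSS{w(z)\,g(z)\,f(x)\,f(y)}
\]
from below by $\mathcal W[f]$ and from above by the entropy. In the next two subsections, $f\in\mathcal A_m$ is smooth and positive.

\subsection{A spectral estimate}

For $0\le j<\ell$, Legendre's equation gives $(\mu_\ell-\mu_j)\,P_j\,P_\ell=\big((1-z^2)\,(P_\ell\,P_j'-P_j\,P_\ell')\big)'$. We multiply by $g/2$ and integrate by parts twice:
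\begin{align*}
\frac{\mu_\ell-\mu_j}2\izp{P_j\,P_\ell\,g}&=\frac12\izp{(1+z)\,(P_j\,P_\ell'-P_\ell\,P_j')}\\
&=1-\frac12\izp{P_\ell\,\big(P_j+2\,(1+z)\,P_j'\big)}=1\,.
\end{align*}
By Lemma~\ref{Lem:Weight}~(i), for any $\ell>m$ we obtain
\[
\frac12\izp{w\,g\,P_\ell}=\sum_{j=0}^m\frac{c_j}{\mu_\ell-\mu_j}\ge\frac{D_m}{\mu_\ell}\,.
\]
The modes $1\le\ell\le m$ are absent from $f$, and the contribution of $\ell=0$ is given by Lemma~\ref{Lem:Weight}~(iii). The Funk-Hecke formula thus yields
\begin{equation}\label{Ineq:Lower}
\mathcal E[f]\ge D_m\,\mathcal W[f]+\mathsf H_{k+1}+\mathsf H_{k+\beta+1}-2\,.
\end{equation}

\subsection{A pointwise estimate}

Here we follow the strategy of (T5). For $c>0$, let $\eta(A):=A^2\,\log(1+c^2/A^2)$. We notice that $\int_0^\infty\eta(A)\,A^{-2}\,dA=\pi\,c$.

\begin{Lem}\label{Lem:Pointwise} For any $A$, $B>0$, we have
\[
2\,A\,B\,\log\left(\frac{c^2\,\sqrt e}{2\,A\,B}\right)\le\eta(A)+\eta(B)\,.
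\]
\end{Lem}
\begin{proof} Let $P=A\,B$. If $P>c^2$, the left-hand side is negative, so we assume that $P\le c^2$. By the Cauchy-Schwarz inequality,
\[
\eta(A)+\eta(B)=\int_0^{c^2}\left(\frac{A^2}{A^2+r}+\frac{B^2}{B^2+r}\right)dr\ge\int_0^{c^2}\frac{A^2+B^2+2\,P}{A^2+B^2+2\,r}\,dr\,.
\]
The last integrand is at least $1$ if $r\le P$. If $r\ge P$, it is at least $2\,P/(P+r)$, because $A^2+B^2\ge2\,P$. The integral is therefore at least $P+2\,P\,\log\big((P+c^2)/(2\,P)\big)$, which is larger than the left-hand side.\end{proof}

We apply the lemma with $A=s\,f(x)$ and $B=s\,f(y)$, multiply by $w(z)/(4\,s^2)$ and use $w\le D_m$ on the right-hand side:
\begin{multline*}
w(z)\,f(x)\,f(y)\left[\frac12\,\log\left(\frac{c^2\,\sqrt e}2\right)+g(z)+1-\frac{\log f(x)+\log f(y)}2\right]\\
\le D_m\,\frac{\eta\big(s\,f(x)\big)+\eta\big(s\,f(y)\big)}{4\,s^2}\,.
\end{multline*}
For a fixed $x$ we have $\int_0^1\eta\big(s\,f(x)\big)\,s^{-2}\,ds\le\pi\,c\,f(x)$. An integration on $\S^2\times\S^2$ gives
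\[
\frac12\,\log\left(\frac{c^2\,\sqrt e}2\right)+\mathcal E[f]+1-\iS{f\,\log f}\le\frac\pi2\,c\,D_m\,.
\]
With the choice $c=2/(\pi\,D_m)$, we arrive at
\begin{equation}\label{Ineq:Upper}
\mathcal E[f]\le\iS{f\,\log f}+\log\left(\frac{\pi\,D_m}{\sqrt2}\right)-\frac14\,.
\end{equation}

\subsection{The endpoint inequality and its optimality}

Let us define
\[
C_m:=\frac74+\log\left(\frac{\pi\,D_m}{\sqrt2}\right)-\mathsf H_{k+1}-\mathsf H_{k+\beta+1}\,.
\]
For instance $C_2<0.94$, $C_3<1.01$ and $C_5<1.12$. Since $D_m=(k+1)\,(k+\beta+1)$ and $\mathsf H_n-\log n$ exceeds Euler's constant $\gamma$, we have
\[
C_m<\frac74+\log\left(\frac\pi{\sqrt2}\right)-2\,\gamma<\frac75\quad\forall\,m\ge1\,.
\]

\begin{theorem}\label{Thm:Endpoint} Let $m\ge1$. The functional $\mathcal F_\lambda$ is bounded from below on $\mathcal A_m$ if and only if $\lambda\le D_m$, and
\begin{equation}\label{Ineq:logHLS}
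\iS{f\,\log f}+C_m\ge D_m\,\mathcal W[f]\quad\forall\,f\in\mathcal A_m\,.
\end{equation}
As a consequence, \eqref{Ineq:Endpoint} holds for any $v\in\H^1(\S^2)$ such that $e^v$ is $m$-balanced.\end{theorem}
\begin{proof} Inequality~\eqref{Ineq:logHLS} follows from \eqref{Ineq:Lower}, \eqref{Ineq:Upper} and the approximation of Section~\ref{Sec:Duality}. It implies that $\mathcal F_\lambda\ge-\,C_m$ for all $\lambda\le D_m$, and it implies \eqref{Ineq:Endpoint} by \eqref{Id:Duality}.

Assume now that $\lambda>D_m$ and take $\delta\in(0,1)$ so small that $\theta:=(1-\delta)/D_m$ satisfies $\lambda\,\theta>1$. Consider the quadrature formula for $\frac12\,dz$ on $[-1,1]$ whose nodes are $z=1$ and the zeros of $w$. It is the Gauss-Radau formula if $\beta=0$ and the Gauss-Lobatto formula if $\beta=1$. It has positive weights and is exact in degree $m$: see \cite[Section~1.4]{Gautschi}. Applying it to $w$, we see that the weight of the node $1$ is $1/D_m$.

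Fix $x_0\in\S^2$ and spread the weight of each node $z_i$ uniformly on the set $\{y\in\S^2\,:\,x_0\cdot y=z_i\}$. We obtain a probability measure $\nu$ which annihilates the spherical harmonics of degrees $1,\dots,m$. It is the sum of an atom of mass $1/D_m$ at $x_0$ and of a nonnegative measure $\nu'$. Let $\chi_\varepsilon$ be the characteristic function of the cap $\{y\,:\,|y-x_0|^2<4\,\varepsilon\}$, whose measure is $\varepsilon$, and set
\[
F_\varepsilon:=\frac{\chi_\varepsilon}{\varepsilon\,D_m}+e^{\tau\Delta}\nu'\,,\quad p_\varepsilon:=\sum_{\ell=1}^m\Pi_\ell F_\varepsilon\,,\quad f_\varepsilon:=(1-\delta)\,(F_\varepsilon-p_\varepsilon)+\delta\,.
\]
As $(\varepsilon,\tau)\to(0,0)$, $F_\varepsilon\,d\sigma$ converges weakly to $\nu$, so that $p_\varepsilon\to0$ uniformly. We can thus fix $\tau>0$ such that $|p_\varepsilon|\le\delta$ for all small $\varepsilon$. Then $f_\varepsilon\in\mathcal A_m$, and $f_\varepsilon-\theta\,\chi_\varepsilon/\varepsilon$ is nonnegative and bounded uniformly in $\varepsilon$. Hence
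\[
\iS{f_\varepsilon\,\log f_\varepsilon}=\theta\,\log(1/\varepsilon)+O(1)\,.
\]
On the other hand, we have $s\le4\,\varepsilon$ if $x$ and $y$ are both in the cap, and $s\le1$ in any case, so that
\[
\mathcal W[f_\varepsilon]\ge\theta^2\,\log\big(1/(4\,\varepsilon)\big)-1\,.
\]
Since $\lambda\,\theta>1$, we conclude that $\mathcal F_\lambda[f_\varepsilon]\to-\infty$ as $\varepsilon\to0_+$.\end{proof}

As $\mathcal F_\lambda$ is affine in $\lambda$, Theorems~\ref{Thm:Main} and~\ref{Thm:Endpoint} can be interpolated. If $e^v$ is $m$-balanced, then
\[
\mathcal G_\lambda[v]\ge-\,\lambda\left(\frac{2\,\lambda}{D_m}-1\right)C_m\quad\forall\,\lambda\in[D_m/2,D_m]\,.
\]
Let us also point out that the threshold for $\mathcal F_\lambda$ is $D_m$, while the threshold for $\mathcal G_\lambda$ is $N_m$ according to \cite{CH,ZZ}. The two constrained inequalities are therefore not equivalent when $N_m>D_m$.

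\section{An improved inequality based on symmetrization}\label{Sec:Symmetrization}

Lemma~\ref{Lem:Calibration} gives the full factor $D_m$ if it can be applied to each level set separately. We shall assume that
\begin{equation}\label{Hyp:Levels}
\Theta(v)\ \mbox{is $m$-balanced for any bounded Borel function}\ \Theta:\R\to\R\,.
\end{equation}
This is stronger than the condition on $e^v$. It holds with $m=1$ if $v$ is even, a case in which \eqref{Ineq:Levels} is due to B.~Osgood, R.~Phillips and P.~Sarnak, \cite{OPS}. It holds with $m=2$, $3$ or $5$ if $v$ is invariant under the rotation group of the regular tetrahedron, octahedron or icosahedron, respectively, because these groups fix no nonzero spherical harmonic of degree $1,\dots,m$.

Let $V$ be the nonincreasing rearrangement of $v$ on $(0,1)$. The symmetrized function $v_*(x):=V\big((1-x_3)/2\big)$ is equimeasurable with $v$.

\begin{theorem}\label{Thm:Levels} If $v\in\H^1(\S^2)$ satisfies \eqref{Hyp:Levels}, then
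\begin{equation}\label{Ineq:PS}
\iS{|\nabla v|^2}\ge D_m\iS{|\nabla v_*|^2}\,,
\end{equation}
and \eqref{Ineq:Levels} holds. If $m=1$, $2$, $3$ or $5$, the coefficient $1/(4\,D_m)$ cannot be lowered in \eqref{Ineq:Endpoint} or in \eqref{Ineq:Levels}, whatever additive constant is allowed.\end{theorem}
\begin{proof} Let $0<r<r+\delta<1$, $a:=V(r+\delta)$ and $b:=V(r)$, and assume that $a<b$. We have $\sigma(\{v\ge b\})\ge r$ and $\sigma(\{v\le a\})\ge1-r-\delta$. The characteristic function $\chi$ of $\{a<v<b\}$ therefore has integral at most $\delta$. Let $h$ be the function $\min\{\max\{v,a\},b\}$ minus its mean. Then
\[
\iS{h^2}=\frac12\iSS{|h(x)-h(y)|^2}\ge r\,(1-r-\delta)\,(b-a)^2\,.
\]
Since $\nabla h=\chi\,\nabla v$ almost everywhere, we also have
\[
\nabla h(x)\cdot R_{xy}\nabla h(y)\le\tfrac12\,\chi(x)\,\chi(y)\,\big(|\nabla v(x)|^2+|\nabla v(y)|^2\big)\,.
\]
Both $h$ and $\chi$ are $m$-balanced. We apply Lemma~\ref{Lem:Calibration} to $h$ and Lemma~\ref{Lem:Weight}~(ii) to $\chi$, and get
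\[
D_m\,r\,(1-r-\delta)\,\frac{|V(r)-V(r+\delta)|^2}\delta\le\int_{\{V(r+\delta)<v<V(r)\}}|\nabla v|^2\,d\sigma\,.
\]
This is also true if $a=b$. The domains of integration corresponding to $r=r_0+j\,\delta$, $j=0,1,\ldots$, are disjoint. Summing over $j$ and averaging over $r_0\in(0,\delta)$, we find that
\[
D_m\int_0^{1-\delta}r\,(1-r-\delta)\,\left|\frac{V(r+\delta)-V(r)}\delta\right|^2dr\le\iS{|\nabla v|^2}\,.
\]
Hence $V\in\H^1_{\rm loc}(0,1)$ and, by Fatou's lemma, $D_m\int_0^1r\,(1-r)\,|V'|^2\,dr\le\iS{|\nabla v|^2}$. The integral on the left is $\iS{|\nabla v_*|^2}$, and $v_*\in\H^1(\S^2)$ because the two poles are removable. This proves \eqref{Ineq:PS}, and \eqref{Ineq:Levels} follows from Onofri's inequality applied to $v_*$.

For the optimality we use truncated logarithms, as in \cite{CH}. If $m=1$, $2$, $3$ or $5$, let $x_1,\dots,x_{D_m}$ be the nodes listed in Section~\ref{Sec:Review}. They satisfy $\sum_iY(x_i)=0$ for all spherical harmonics $Y$ of degree $1,\dots,m$. Let $s_i(x):=(1-x\cdot x_i)/2$ and fix $\kappa>0$ such that the caps $\{s_i\le\kappa\}$ are disjoint. For $\varepsilon\in(0,\kappa)$, set
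\[
v_\varepsilon:=2\,\log\left(\frac\kappa{\max\{s_i,\varepsilon\}}\right)\quad\mbox{on}\quad\{s_i\le\kappa\}\,,\quad v_\varepsilon:=0\quad\mbox{elsewhere}\,.
\]
Any function $\Theta(v_\varepsilon)$ is, up to a constant, of the form $\sum_iK(x\cdot x_i)$. It is $m$-balanced by the Funk-Hecke formula. As $\varepsilon\to0_+$, the mean of $v_\varepsilon$ remains bounded, while
\[
\frac1{4\,D_m}\iS{|\nabla v_\varepsilon|^2}=\int_\varepsilon^\kappa\frac{1-s}s\,ds=\log\frac1\varepsilon+O(1)\,,\quad\log\left(\iS{e^{v_\varepsilon}}\right)=\log\frac1\varepsilon+O(1)\,.
\]
This rules out any smaller coefficient.\end{proof}

Theorems~\ref{Thm:Endpoint} and~\ref{Thm:Levels} suggest that \eqref{Ineq:Levels} holds as soon as $e^v$ is $m$-balanced. This would give $\Lambda_2=4$, $\Lambda_3=6$ and $\Lambda_5=12$. We have proved it only up to the factor $2$ in \eqref{Ineq:Main}, or up to the constant $C_m$ in \eqref{Ineq:Endpoint}, and we leave it as an open question.

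\end{document}
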